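\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conditionH}{Condition H}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\condH}{\textnormal{\textbf{H}}}
\newcommand{\Ctem}{C_{\mathrm{tem}}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\d}{\mathop{}\!\mathrm d}
\title{A short proof of pathwise uniqueness for the stochastic\\
heat equation with a $3/4$-H\"older diffusion coefficient}
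\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li, Xiong and Yang recently showed that the stochastic heat equation on $\R$
driven by space-time white noise has a pathwise unique strong solution when the
drift is Lipschitz and the diffusion coefficient is locally H\"older of order
$\gamma\ge3/4$, subject to growth bounds. We give a short direct proof of their
theorem in full generality. The proof follows one convex functional of the
difference of two solutions, the Moreau envelope of the $L^1$ norm in
$H^{-1}$. Its It\^o correction and its dissipation under the heat flow can be
compared point by point, which reduces uniqueness to the fact that $\eta^2$
dominates $\eta^{3/2}$ for large $\eta$. No auxiliary linear equation or
comparison principle is needed. The same estimate shows that Lipschitz
approximations form a Cauchy sequence, so strong existence needs no
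compactness argument.
\end{abstract}

\section{Introduction and main results}

This paper concerns the equation
\begin{equation}\label{eq:spde}
 \partial_tu_t(x)=\tfrac12\partial_{xx}u_t(x)+b(t,x,u_t(x))
   +\sigma(t,x,u_t(x))\dot W(t,x),\qquad t>0,\ x\in\R,
\end{equation}
with Borel coefficients $b,\sigma:\R_+\times\R^2\to\R$ and a space-time white
noise $\dot W$. The state space is
\[
 \Ctem\coloneqq\{f\in C(\R):|f|_\mu<\infty\text{ for all }\mu>0\},\qquad
 |f|_\mu\coloneqq\sup_{x\in\R}\e^{-\mu|x|}|f(x)|,
\]
topologized by the norms $|\cdot|_\mu$.

The theory for Lipschitz coefficients is classical; see Walsh \cite{Walsh} and
Shiga \cite{Shiga}. It does not cover the equations of branching models, such
as the one for the density of super-Brownian motion, in which
$\sigma(z)=\sqrt z$ (Konno and Shiga \cite{KS}). For $\gamma$-H\"older $\sigma$
and real-valued solutions, the threshold is now known to be $\gamma=3/4$.
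Above it, pathwise uniqueness is due to Mytnik and Perkins
\cite[Theorem~1.2]{MP}, whose long proof analyzes the regularity of the
difference of two solutions near its zeros. Below it, Mueller, Mytnik and
Perkins \cite[Theorem~1.1]{MMP} found counterexamples. For uniqueness in law
below the threshold when $\sigma$ is nondegenerate, see Han \cite{Han}.

The closest work to ours is that of Li, Xiong and Yang \cite{LXY}, who reached
the endpoint $\gamma=3/4$ with a much shorter argument than that of \cite{MP}.
On each interval of a fine time grid they approximate the difference of two
solutions by the solution of a linear SPDE with a truncated random potential.
They bound that solution in $L^1$ through a positivity theorem, proved by
smoothing the noise and then removing the smoothing. Existence comes from
tightness, a martingale problem and an abstract Yamada--Watanabe theorem.
For ordinary stochastic equations, in contrast, Yamada and Watanabe \cite{YW}
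need only apply It\^o's formula to a regularization of the absolute value.
This suggests a question.

\smallskip\noindent
\emph{Is there a regularization of the $L^1$ norm for which an equally direct
computation proves pathwise uniqueness for \eqref{eq:spde}?}
\par\smallskip

We show that there is one, and describe it in Subsection~\ref{sec:method}.
Our hypotheses and notion of solution are those of \cite{LXY}.

\begin{conditionH}
There is $\gamma\in[3/4,1]$ with the following property. To each $T<\infty$
correspond constants $C_0,L,K,a,m\ge0$ such that, whenever $t\le T$ and
$x,z,w\in\R$,
\begin{enumerate}
\item[(i)] $|b(t,x,z)|+|\sigma(t,x,z)|\le C_0(1+|z|)$;
\item[(ii)] $|b(t,x,z)-b(t,x,w)|\le L|z-w|$;
\item[(iii)] $|\sigma(t,x,z)-\sigma(t,x,w)|
   \le K\e^{a|x|}(1+|z|+|w|)^m|z-w|^\gamma$ if $|z-w|\le1$.
\end{enumerate}
\end{conditionH}

Filtrations, including the one generated by $W$, are taken complete and
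right-continuous. A white noise in a filtration $(\F_t)$ is adapted to it and
has increments after time $t$ independent of $\F_t$. The symbols $\|\cdot\|_p$
and $\langle\cdot,\cdot\rangle$, the spaces $L^p$ and the Sobolev spaces $H^k$
all refer to Lebesgue measure on $\R$. We write $z_+=\max\{z,0\}$ and
$z_+^2=(z_+)^2$.

\begin{definition}[Solutions]\label{def:solution}
Let $W$ be a white noise in $(\F_t)$. A \emph{solution} of \eqref{eq:spde}
started from $u_0\in\Ctem$ is a predictable real field $u$ with paths in
$C(\R_+;\Ctem)$ such that, for each $\varphi\in C_c^\infty(\R)$, almost surely
for all $t\ge0$,
\begin{equation}\label{eq:weak}
\begin{aligned}
 \langle u_t,\varphi\rangle={}&\langle u_0,\varphi\rangle
 +\int_0^t\bigl[\tfrac12\langle u_r,\varphi''\rangle
   +\langle b(r,\cdot,u_r),\varphi\rangle\bigr]\d r\\
 &+\int_0^t\!\int_\R\varphi(x)\sigma(r,x,u_r(x))\,W(\d r,\d x).
\end{aligned}
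\end{equation}
It is \emph{strong} if it is adapted to the filtration generated by $W$.
\emph{Pathwise uniqueness} means that solutions sharing $(\F_t)$, $W$ and
$u_0$ are indistinguishable.
\end{definition}

\begin{theorem}[Li, Xiong and Yang {\cite[Theorem~1.2]{LXY}}]\label{thm:main}
Under \condH{}, pathwise uniqueness holds for \eqref{eq:spde}, and a strong
solution exists from every deterministic $u_0\in\Ctem$.
\end{theorem}

What is new here is the proof, which uses no result of \cite{LXY} or \cite{MP}.
Besides textbook analysis and stochastic integration, it relies on two
classical facts. Let $p_r(x)=(2\pi r)^{-1/2}\e^{-x^2/(2r)}$, let $P_rf=p_r*f$
with $P_0f=f$, and put
\[
 \W_{s,t}(A)(x)\coloneqq\int_s^t\!\int_\R p_{t-r}(x-y)A_r(y)\,W(\d r,\d y).
\]
\begin{enumerate}
\item[(S1)] Under \condH{}(i), every solution satisfies, for $0\le s\le t$ and
almost surely at each $x$,
\begin{equation}\label{eq:mild}
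 u_t=P_{t-s}u_s+\int_s^tP_{t-r}b(r,\cdot,u_r)\d r
     +\W_{s,t}\bigl(\sigma(\cdot,\cdot,u)\bigr).
\end{equation}
For $s=0$ this is \cite[Theorem~2.1]{Shiga}. The semigroup property and the
stochastic Fubini theorem give the general case.
\item[(S2)] If \condH{}(i) holds and $b,\sigma$ are Lipschitz in $z$, uniformly
on $[0,T]\times\R$ for each $T$, then a strong solution exists for every $W$
and every $u_0\in\Ctem$. It is the limit of the Picard iterates
\cite[Theorem~2.2]{Shiga}.
\end{enumerate}

\subsection{The envelope method}\label{sec:method}

For $h>0$ and $f\in L^1\cap L^2$, define
\begin{equation}\label{eq:F}
 F_h(f)\coloneqq\sup_{\psi\in\K}\Bigl\{\langle f,\psi\rangle
   -\frac h2\|\psi\|_2^2-\frac{h^2}2\|\psi'\|_2^2\Bigr\},\qquad
 \K\coloneqq\{\psi\in H^1:|\psi|\le1\}.
\end{equation}
Without the two penalties the supremum would be $\|f\|_1$. The maximizer
$\phi$ is the gradient of $F_h$ at $f$ and acts as a smoothed sign of $f$.
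We explain formally why this functional is useful, leaving proofs to the later
sections. Ignore the drift and the growth at infinity, so that the difference
$D$ of two solutions satisfies
\[
 \partial_tD=\tfrac12\partial_{xx}D+A\dot W,\qquad |A|\le K|D|^{3/4}.
\]

\smallskip\noindent\emph{Step 1.}
Take $f=D_t$ and $U=\{|\phi|<1\}$. On $U$ we have $h\phi-h^2\phi''=D_t$, and
off $U$ we have $\phi''=0$. Hence the Laplacian contributes
\[
 \tfrac12\langle\phi'',D_t\rangle\le-\tfrac12h^2\|\phi''\|_2^2
 \le-\tfrac12\int_U\bigl(|D_t|/h-1\bigr)_+^2\d x
\]
to the drift of $F_h(D_t)$. The Hessian of $F_h$ is the Dirichlet Green
function of $h-h^2\partial_{xx}$ on $U$, which is at most $\frac12h^{-3/2}$.
So the It\^o correction is at most
\[
 \tfrac14h^{-3/2}\int_UA_t^2\d x\le\tfrac14K^2\int_U\bigl(|D_t|/h\bigr)^{3/2}\d x .
\]

\smallskip\noindent\emph{Step 2.}
Both terms are integrals, over the same set, of functions of
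$\eta=|D_t(x)|/h$. The dissipation wins once $\eta$ exceeds a constant $M$.
What remains is a multiple of $\eta^{3/2}\ind_{\{\eta\le M\}}$, which is
bounded and tends to zero pointwise as $h\downarrow0$. This gives
$\E\|D_t\|_1=0$. Moreover, the integral of the remainder against $\d h/h$ is
bounded independently of $D$. Averaging over $h$ therefore gives a rate of
convergence for approximate solutions, and with it existence.

\smallskip
Several ingredients are borrowed. By convex duality, $F_h$ is the envelope, in
the sense of Moreau \cite{Moreau}, of $\|\cdot\|_1$ with respect to a rescaled
$H^{-1}$ norm. Its maximizer solves a double obstacle problem, whose $H^2$
regularity we prove by the method of Brezis and Stampacchia \cite{BS}.
Balancing the It\^o correction of white noise against dissipation in a negative
Sobolev norm is a known device; see Dareiotis, Gerencs\'er and Gess \cite{DGG}.
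The pairing of amplitude $h$ with length $\sqrt h$ appears in \cite{MP}, and
the weighted $L^1$ distance below is the one used in \cite{LXY}. Averaging
against $\d h/h$ goes back to \cite{YW}, and Gy\"ongy and R\'asonyi \cite{GR}
used it to obtain logarithmic rates for ordinary stochastic equations.

\section{The envelope estimate}\label{sec:envelope}

Fix $T,h>0$ and $0<\kappa<\lambda$, and let
$\rho(x)\coloneqq\e^{-\lambda\sqrt{1+x^2}}$. The function
$\theta\coloneqq\rho'/\rho$ satisfies $|\theta|,|\theta'|\le\lambda$. In
particular $\rho(x)\le\e^{\lambda|x-y|}\rho(y)$. By Gaussian scaling, for each
$\mu\ge0$ there is $C=C(\mu,T)$ with
\begin{equation}\label{eq:kernel}
 \|\e^{\mu|\cdot|}p_r\|_1\le C,\qquad
 \|\e^{\mu|\cdot|}\partial_x^ip_r\|_2^2\le Cr^{-i-1/2},\qquad
 0<r\le T,\ i=0,1,2.
\end{equation}

Let $D,G,A$ be predictable fields on $[0,T]\times\R$, with $D$ jointly
continuous and $D_0=0$. Suppose that
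\begin{gather}
 D_t=P_{t-s}D_s+\int_s^tP_{t-r}G_r\d r+\W_{s,t}(A),
   \qquad0\le s\le t\le T,\label{eq:D}\\
 |D_r(x)|+|G_r(x)|+|A_r(x)|\le\Xi\,\e^{\kappa|x|},
   \qquad r\le T,\ x\in\R,\label{eq:growth}
\end{gather}
where $\Xi$ is a random variable with $\E\Xi^6<\infty$. For $z\in\R$ and
$q\ge0$, set
\[
 \Psi_h(z,q)\coloneqq
 \Bigl[\frac{q}{2h^{3/2}}-\Bigl(\frac{|z|}h-2\Bigr)_+^2\Bigr]_+ .
\]

\begin{proposition}[Envelope estimate]\label{prop:envelope}
There is a constant $c$, depending only on $\lambda$ and $T$, such that for all
$t\le T$,
\begin{equation}\label{eq:envelope}
 \E F_h(\rho D_t)\le c\,\E\int_0^t\bigl(\|\rho D_r\|_1+\|\rho G_r\|_1\bigr)\d r
 +\frac12\,\E\int_0^t\!\int_\R\Psi_h(\rho D_r,\rho^2A_r^2)\d x\d r .
\end{equation}
\end{proposition}

We first describe the maximizer in \eqref{eq:F} and derive two deterministic
inequalities, which replace It\^o's formula. Directly from \eqref{eq:F},
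\begin{equation}\label{eq:lip}
 F_h(0)=0,\qquad|F_h(f)-F_h(g)|\le\|f-g\|_1 .
\end{equation}
Give $H^1$ the inner product
$Q(\phi,\psi)\coloneqq h\langle\phi,\psi\rangle+h^2\langle\phi',\psi'\rangle$,
and write $Q(\psi)=Q(\psi,\psi)$. The Green function of $h-h^2\partial_{xx}$ is
\[
 \Gamma(x)\coloneqq\frac1{2h^{3/2}}\,\e^{-|x|/\sqrt h}.
\]
Thus $\langle g,\psi\rangle=Q(\Gamma*g,\psi)$ for $g\in L^2$ and $\psi\in H^1$,
and completing the square gives
\begin{equation}\label{eq:square}
 \langle g,\psi\rangle-\tfrac12Q(\psi)
 =\tfrac12\langle g,\Gamma*g\rangle-\tfrac12Q(\psi-\Gamma*g).
\end{equation}

\begin{lemma}\label{lem:maximizer}
For $f\in L^1\cap L^2$, the supremum in \eqref{eq:F} is attained at a unique
$\phi\in\K$. It lies in $H^2$, with $\|\phi\|_{H^2}\le C_h\|f\|_2$ and
$Q(\phi)\le\|f\|_1$. If $\zeta\coloneqq f-h\phi+h^2\phi''$, then
\begin{equation}\label{eq:contact}
 \phi=\sgn\zeta\quad\text{and}\quad\phi'=\phi''=0
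 \qquad\text{a.e. on }\{\zeta\ne0\}.
\end{equation}
As elements of $L^2$, both $\phi$ and $\zeta$ are Borel functions of $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:square}, the unique maximizer is the $Q$-projection of $\Gamma*f$
onto the closed convex set $\K$. Hence $f\mapsto\phi$ is continuous from $L^2$
to $H^1$, and
\begin{equation}\label{eq:VI}
 Q(\phi,\phi-\psi)\le\langle f,\phi-\psi\rangle,\qquad\psi\in\K.
\end{equation}
The choice $\psi=0$ gives $Q(\phi)\le\langle f,\phi\rangle$. Therefore
$Q(\phi)\le\|f\|_1$ and $\|\phi\|_{H^1}\le C_h\|f\|_2$.

Next choose $\psi=(1-\varepsilon\partial_{xx})^{-1}\phi$ with $\varepsilon>0$.
This is the convolution of $\phi$ with a probability density, so
$\psi\in\K\cap H^3$, and $\phi-\psi=-\varepsilon\psi''$. Integration by parts,
the inequality $Q(\phi-\psi)\ge0$ and \eqref{eq:VI} give in turn
\[
 \varepsilon h^2\|\psi''\|_2^2\le Q(\psi,\phi-\psi)\le Q(\phi,\phi-\psi)
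 \le\varepsilon\|f\|_2\|\psi''\|_2 .
\]
Since $\psi\to\phi$ in $L^2$ as $\varepsilon\downarrow0$, it follows that
$\phi\in H^2$ and $\|\phi''\|_2\le h^{-2}\|f\|_2$. The map $f\mapsto\zeta$ is
then continuous into $L^2$ with its weak topology, and so it is Borel.

Now \eqref{eq:VI} reads $\langle\zeta,\psi-\phi\rangle\le0$. By mollification
this extends to all $\psi\in L^2$ with $|\psi|\le1$. Take $\psi=\sgn\zeta$ on a
bounded interval and $\psi=\phi$ elsewhere. As $|\zeta|-\zeta\phi\ge0$, we find
$\zeta\phi=|\zeta|$ a.e. Finally, the $C^1$ function $\phi$ has an extremum
wherever $|\phi|=1$, so $\phi'=0$ there, and the derivative of the $H^1$
function $\phi'$ vanishes a.e.\ on $\{\phi'=0\}$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $f,\phi,\zeta$ be as in Lemma~\ref{lem:maximizer}, and put
$U\coloneqq\{|\zeta|\le h\}$.
\begin{enumerate}
\item[(i)] For every $k\in L^1\cap L^6$,
\[
 F_h(f+k)\le F_h(f)+\langle\phi,k\rangle
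 +\tfrac12\langle\ind_Uk,\Gamma*(\ind_Uk)\rangle+2h^{-5}\|k\|_6^6 .
\]
\item[(ii)] We have
\[
 \langle\rho^{-1}(\rho\phi)'',f\rangle
 \le(\lambda^2+2\lambda)\|f\|_1-\int_U\Bigl(\frac{|f|}h-2\Bigr)_+^2\d x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} Let $\psi\in\K$ and $\chi=\psi-\phi$. Since
$Q(\phi,\chi)=\langle f-\zeta,\chi\rangle$,
\[
 \langle f+k,\psi\rangle-\tfrac12Q(\psi)
 =F_h(f)+\langle\phi,k\rangle+\langle\zeta+k,\chi\rangle-\tfrac12Q(\chi).
\]
We have $|\chi|\le2$, and $\zeta\chi=-|\zeta||\chi|$ by \eqref{eq:contact}.
Hence $(\zeta+k)\chi\le k\chi$ on $U$, while off $U$
\[
 (\zeta+k)\chi\le2(|k|-h)_+\le2h^{-5}k^6 .
\]
It remains to bound $\langle\ind_Uk,\chi\rangle-\frac12Q(\chi)$ by
\eqref{eq:square} and take the supremum over $\psi$.

\emph{(ii)} Expand
$\rho^{-1}(\rho\phi)''=\phi''+2\theta\phi'+(\theta'+\theta^2)\phi$. The last
term contributes at most $(\lambda+\lambda^2)\|f\|_1$. By \eqref{eq:contact},
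$\zeta\phi'=\zeta\phi''=0$ a.e., so integration by parts gives
\[
\begin{aligned}
 \langle\phi''+2\theta\phi',f\rangle
 &=\langle\phi''+2\theta\phi',h\phi-h^2\phi''\rangle\\
 &=-h\|\phi'\|_2^2-h^2\|\phi''\|_2^2
   -\langle\theta',h\phi^2-h^2(\phi')^2\rangle
 \le-h^2\|\phi''\|_2^2+\lambda Q(\phi).
\end{aligned}
\]
Here $Q(\phi)\le\|f\|_1$, and on $U$ we have
$h|\phi''|=|f-\zeta-h\phi|/h\ge|f|/h-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
Divide $[0,t]$ into intervals of equal length $\tau$. We shall let
$\tau\downarrow0$ with $h$ fixed, so the constants $C$ in this proof may depend
on $h$, though not on the partition. For one interval $[s,s']$, set
\[
 f\coloneqq\rho P_\tau D_s,\qquad k\coloneqq\rho\,\W_{s,s'}(A),
\]
using the version of $k$ given by \eqref{eq:D}. By \eqref{eq:kernel} and
\eqref{eq:growth}, both functions are bounded by $C\Xi\rho\e^{\kappa|\cdot|}$,
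so they lie in every $L^p$. Let $\phi$ and $U$ be associated with $f$. As $f$
is $\F_s$-measurable, Lemma~\ref{lem:maximizer} lets us take $\phi(x)$ and
$\ind_U(x)$ to be $\F_s\otimes\mathcal B(\R)$-measurable.

\smallskip\noindent\emph{Step 1: the drift.}
From \eqref{eq:D}, \eqref{eq:lip} and
$\|\rho P_qg\|_1\le\|\e^{\lambda|\cdot|}p_q\|_1\|\rho g\|_1$, we get
\begin{equation}\label{eq:step-drift}
 F_h(\rho D_{s'})\le F_h(f+k)+c\int_s^{s'}\|\rho G_r\|_1\d r,
\end{equation}
with $c=c(\lambda,T)$. We take $c\ge\lambda^2+2\lambda$.

\smallskip\noindent\emph{Step 2: the noise.}
The quadratic variation of the stochastic integral $k(x)$ is at most
$C\Xi^2\rho(x)^2\e^{2\kappa|x|}\sqrt\tau$. Hence $\E\langle\phi,k\rangle=0$,
and $\E\|k\|_6^6\le C\tau^{3/2}$ by the Burkholder--Davis--Gundy inequality.
Since $\ind_U$ is $\F_s$-measurable, the It\^o isometry gives
\[
 \E\bigl[(\ind_Uk)(x)(\ind_Uk)(x')\bigr]
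 =\E\int_s^{s'}\!\!\int_\R(\ind_U\rho)(x)(\ind_U\rho)(x')\,
   p_{s'-r}(x-y)p_{s'-r}(x'-y)A_r(y)^2\d y\d r .
\]
This is nonnegative, so we may replace $\Gamma$ by its maximum and then apply
Jensen's inequality:
\[
\begin{aligned}
 \E\langle\ind_Uk,\Gamma*(\ind_Uk)\rangle
 &\le\frac1{2h^{3/2}}\,\E\int_s^{s'}\!\!\int_\R
   \Bigl(\int_U\rho(x)p_{s'-r}(x-y)\d x\Bigr)^2A_r(y)^2\d y\d r\\
 &\le\frac1{2h^{3/2}}\,\E\int_s^{s'}\!\!\int_U\rho^2P_{s'-r}(A_r^2)\d x\d r .
\end{aligned}
\]
Lemma~\ref{lem:two}(i) now yields
\begin{equation}\label{eq:step-noise}
 \E F_h(f+k)\le\E F_h(f)
 +\frac12\,\E\int_s^{s'}\!\!\int_U\frac{\rho^2P_{s'-r}(A_r^2)}{2h^{3/2}}\d x\d r
 +C\tau^{3/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: the heat flow.}
Using $\phi$ as a competitor in the definition of $F_h(\rho D_s)$, we find
\[
 F_h(f)-F_h(\rho D_s)\le\langle\rho\phi,P_\tau D_s-D_s\rangle
 =\frac12\int_s^{s'}\langle\rho^{-1}(\rho\phi)'',\rho P_{r-s}D_s\rangle\d r .
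\]
The equality is the heat equation when $\phi\in C_c^\infty$. It extends to
$\phi\in H^2$ by density, because
$\|\rho^{-1}(\rho\phi)''\|_2\le C\|\phi\|_{H^2}$ and
$\|\rho P_{r-s}D_s\|_2\le C\Xi$. Replace $\rho P_{r-s}D_s$ by $f$, use
$\|\phi\|_{H^2}\le C\Xi$ for the error, and apply Lemma~\ref{lem:two}(ii).
The result is
\begin{equation}\label{eq:step-heat}
 F_h(f)-F_h(\rho D_s)\le\int_s^{s'}\Bigl[c\|f\|_1
 -\frac12\int_U\Bigl(\frac{|f|}h-2\Bigr)_+^2\d x
 +C\Xi\|\rho P_{r-s}D_s-f\|_2\Bigr]\d r .
\end{equation}

\smallskip\noindent\emph{Step 4: summation.}
Add \eqref{eq:step-noise} to the expectations of \eqref{eq:step-drift} and
\eqref{eq:step-heat}. The two integrals over $U$ together are at most
$\frac12\int_\R\Psi_h(f,\rho^2P_{s'-r}(A_r^2))\d x$, which no longer involves
$U$. Write $[\underline r,\overline r)$ for the interval containing $r$, and
put $f_r=\rho P_\tau D_{\underline r}$. Summing over the $t/\tau$ intervals
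gives
\[
\begin{aligned}
 \E F_h(\rho D_t)\le{}&\E\int_0^t\Bigl[c\|f_r\|_1+c\|\rho G_r\|_1
  +\frac12\int_\R\Psi_h\bigl(f_r,\rho^2P_{\overline r-r}(A_r^2)\bigr)\d x\Bigr]\d r\\
 &+C\,\E\int_0^t\Xi\,\|\rho P_{r-\underline r}D_{\underline r}-f_r\|_2\d r
  +C\sqrt\tau .
\end{aligned}
\]
Let $\tau\downarrow0$. By the continuity of $D$ and \eqref{eq:growth}, both
$f_r$ and $\rho P_{r-\underline r}D_{\underline r}$ tend to $\rho D_r$
pointwise, and both are bounded by $C\Xi\rho\e^{\kappa|\cdot|}$. Likewise
$P_{\overline r-r}(A_r^2)$ tends to $A_r^2$ at every Lebesgue point of $A_r^2$,
and is bounded by $C\Xi^2\e^{2\kappa|\cdot|}$. Since $\Psi_h$ is continuous and
$0\le\Psi_h(z,q)\le Cq$, dominated convergence gives \eqref{eq:envelope}.
\end{proof}

\section{Stability and pathwise uniqueness}\label{sec:stability}

From now on we assume \condH{} and fix $u_0\in\Ctem$. So that one estimate
serves for both uniqueness and existence, we allow the diffusion coefficient
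to be approximated. For $n\in\mathbb N$, let $\sigma_n(t,x,\cdot)$ be the
piecewise linear interpolation of $\sigma(t,x,\cdot)$ at the points of
$n^{-1}\mathbb Z\cap[-n,n]$, extended by its end values outside $[-n,n]$.
Put $\sigma_\infty\coloneqq\sigma$.

Fix $T$ and the corresponding constants in \condH{}. For $t\le T$ we have
$|\sigma_n(t,x,z)|\le C_0(2+|z|)$, so all the pairs $(b,\sigma_n)$ satisfy
\condH{}(i) with constant $3C_0$. For finite $n$, the function $\sigma_n$ is
Lipschitz in $z$ with constant $2C_0n(n+1)$. Moreover, for
$1\le N\le n,n'\le\infty$ and all $z,w\in\R$,
\begin{equation}\label{eq:sigma}
 |\sigma_n(t,x,z)-\sigma_{n'}(t,x,w)|
 \le C\e^{a|x|}(1+|z|+|w|)^{m+2}\bigl(|z-w|^{3/4}+N^{-3/4}\bigr).
\end{equation}
Indeed, $|\sigma(t,x,z)-\sigma(t,x,w)|$ is bounded in this way by
\condH{}(iii) if $|z-w|\le1$, and by \condH{}(i) otherwise. The interpolation
error $|\sigma_n-\sigma|(t,x,z)$ is at most $K\e^{a|x|}(2+2|z|)^mn^{-3/4}$ if
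$|z|\le n$, and at most $2C_0(1+|z|)\le2C_0(1+|z|)^2/n$ if $|z|>n$.

\begin{proposition}\label{prop:stability}
Let $\kappa=a+m+2$ and $\lambda=4\kappa+2$. Let $2\le N<\infty$ and
$N\le n,n'\le\infty$. Suppose that $u$ and $v$ solve \eqref{eq:spde} with
coefficients $(b,\sigma_n)$ and $(b,\sigma_{n'})$ respectively, and that they
share the filtration, the noise and the initial function $u_0$. Then
\begin{equation}\label{eq:stability}
 \sup_{t\le T}\E\|\rho(u_t-v_t)\|_1\le\frac C{\log N},
\end{equation}
where $C$ depends only on $T$, $u_0$ and the constants in \condH{}.
In particular, pathwise uniqueness holds for \eqref{eq:spde}.
\end{proposition}

We need two routine lemmas. The first collects standard consequences of linear
growth (compare \cite[Section~6]{Shiga}). The second quantifies the
convergence of $F_h$ to the $L^1$ norm.

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item[(i)] Let $u$ be a solution for coefficients satisfying \condH{}(i), and
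put $\bar u_t=u_t-P_tu_0$. For all $T,\mu>0$ and $p>8$, there is
$C=C(T,\mu,p,u_0,C_0)$ such that
\begin{equation}\label{eq:increments}
 \|\bar u_t(x)-\bar u_s(y)\|_{L^p(\Omega)}
 \le C\e^{\mu|x|}\bigl(|t-s|^{1/4}+|x-y|^{1/2}\bigr),
 \qquad s,t\le T,\ |x-y|\le1.
\end{equation}
\item[(ii)] Any field $\bar u$ with $\bar u_0=0$ that satisfies
\eqref{eq:increments} for all $T,\mu,p$ has a modification with paths in
$C(\R_+;\Ctem)$. For this modification, $\E\sup_{t\le T}|\bar u_t|_\mu^p$ is
bounded in terms of $T,\mu,p$ and the constants in \eqref{eq:increments}.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} Put $\nu=\mu/2$, $S_j=\inf\{t:|u_t|_\nu\ge j\}$ and
\[
 M_j(t)=\sup_x\e^{-2\nu|x|}\|u_t(x)\ind_{\{t<S_j\}}\|_{L^p(\Omega)}^2\le j^2 .
\]
Use \eqref{eq:mild} with $s=0$. On $\{t<S_j\}$ both integrals may be stopped at
$S_j$. The Burkholder--Davis--Gundy and Minkowski inequalities, with
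\eqref{eq:kernel}, then give
\[
 M_j(t)\le C+C\int_0^t(t-r)^{-1/2}M_j(r)\d r,\qquad t\le T.
\]
Multiply by $\e^{-\beta t}$, where $C\sqrt{\pi/\beta}=1/2$, and take the
supremum over $t$. This shows $M_j\le2C\e^{\beta T}$, and letting $j\to\infty$
gives $\|u_t(x)\|_{L^p(\Omega)}\le C\e^{\nu|x|}$.

Now let $g(r,w)=p_{t-r}(x-w)-p_{s-r}(y-w)$, with $p_q=0$ for $q\le0$. By the
same two inequalities and then Cauchy--Schwarz, the square of the left side of
\eqref{eq:increments} is at most
\[
 C\Bigl(\int_0^T\!\!\int_\R\e^{\nu|w|}|g|\d w\d r\Bigr)^2
 +C\int_0^T\!\!\int_\R\e^{2\nu|w|}g^2\d w\d r
 \le C\int_0^T\!\!\int_\R\e^{2\mu|w|}g^2\d w\d r .
\]
By \eqref{eq:kernel} and $\partial_qp_q=\frac12\partial_{xx}p_q$, this is at
most
\[
 C\e^{2\mu|x|}\int_0^Tq^{-1/2}
 \Bigl(1\wedge\frac{|t-s|^2}{q^2}+1\wedge\frac{|x-y|^2}q\Bigr)\d q
 \le C\e^{2\mu|x|}\bigl(|t-s|^{1/2}+|x-y|\bigr).
\]

\emph{(ii)} Apply Kolmogorov's criterion on each rectangle
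$[0,T]\times[j,j+1]$, using \eqref{eq:increments} with $\mu/2$ in place of
$\mu$. We obtain a continuous modification whose supremum over the rectangle
has $p$th moment at most $C\e^{p\mu|j|/2}$. Hence
$\E\sup_{t\le T}|\bar u_t|_\mu^p\le C\sum_{j\in\mathbb Z}\e^{-p\mu|j|/2}$.
Finally, a jointly continuous function with $\sup_{t\le T}|\bar u_t|_\mu<\infty$
for all $T$ and $\mu$ belongs to $C(\R_+;\Ctem)$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $0<h\le1$ and $f\in L^1\cap L^2$,
\[
 \|f\|_1\le F_h(f)+\frac12\int_{-1}^1\|f(\cdot+w\sqrt h)-f\|_1\d w
 +\sqrt h\Bigl(4+\int_\R|xf(x)|\d x\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the uniform probability density on $[-\sqrt h,\sqrt h]$. Put
$g=\ind_{\{|x|\le h^{-1/2}\}}\sgn f$ and $\psi=\omega*g$. Then $|\psi|\le1$,
$|\psi'|\le h^{-1/2}$, and $\psi$ is supported in an interval of length
$4h^{-1/2}$. So $\psi\in\K$ and $\frac12Q(\psi)\le4\sqrt h$. The claim follows
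from \eqref{eq:F} and
\[
 \langle f,\psi\rangle=\langle\omega*f,g\rangle
 \ge\|f\|_1-\int_{\{|x|>h^{-1/2}\}}|f|\d x-\|\omega*f-f\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
In this proof, constants $C$ depend only on $T$, $u_0$ and the constants in
\condH{}.

\smallskip\noindent\emph{Step 1: the equation for the difference.}
Put
\[
 D=u-v,\qquad G_r=b(r,\cdot,u_r)-b(r,\cdot,v_r),\qquad
 A_r=\sigma_n(r,\cdot,u_r)-\sigma_{n'}(r,\cdot,v_r).
\]
Then \eqref{eq:D} holds by (S1), and $|G|\le L|D|$. Let
\[
 \Xi\coloneqq C\Bigl(1+\sup_{t\le T,\,x\in\R}
   \e^{-|x|}\bigl(|u_t(x)|+|v_t(x)|\bigr)\Bigr)^{m+2}.
\]
If $C$ is large enough, then $\Xi\ge1$, linear growth gives \eqref{eq:growth},
and \eqref{eq:sigma} gives
\begin{equation}\label{eq:A}
 |A_r(x)|\le\Xi\,\e^{\kappa|x|}\bigl(|D_r(x)|^{3/4}+N^{-3/4}\bigr).
\end{equation}
By Lemma~\ref{lem:moments} and \eqref{eq:kernel}, $\E\Xi^8\le C$. Thus
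Proposition~\ref{prop:envelope} applies, and
$Y(t)\coloneqq\E\|\rho D_t\|_1$ is bounded on $[0,T]$.

Since $D=\bar u-\bar v$ and $|\rho'|\le\lambda\rho$, \eqref{eq:increments} and
\eqref{eq:growth} show that
\[
 \E|(\rho D_t)(x+w)-(\rho D_t)(x)|\le C\rho(x)\e^{\kappa|x|}|w|^{1/2},
 \qquad|w|\le1 .
\]
Lemma~\ref{lem:lower} therefore gives
\begin{equation}\label{eq:Y}
 Y(t)\le\E F_h(\rho D_t)+Ch^{1/4},\qquad0<h\le1 .
\end{equation}

\smallskip\noindent\emph{Step 2: the pointwise comparison.}
Write $\eta=\rho(x)|D_r(x)|/h$. As
$\rho^2\le\rho^{1/2}\le\e^{-(2\kappa+1)|x|}$, \eqref{eq:A} implies
\[
 \frac{\rho^2A_r^2}{2h^{3/2}}\le\Xi^2\e^{-|x|}\bigl(\eta^{3/2}+(Nh)^{-3/2}\bigr).
\]
If $\eta>16\Xi^4$, then $(\eta-2)_+^2\ge\eta^2/4\ge\Xi^2\eta^{3/2}$. Hence
\[
 \Psi_h(\rho D_r,\rho^2A_r^2)
 \le\Xi^2\e^{-|x|}\bigl(\eta^{3/2}\ind_{\{\eta\le16\Xi^4\}}+(Nh)^{-3/2}\bigr).
\]
Insert this bound and $|G|\le L|D|$ into \eqref{eq:envelope}. With \eqref{eq:Y}
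and Gronwall's lemma, we obtain
\begin{equation}\label{eq:each-h}
 \sup_{t\le T}Y(t)\le C\bigl(h^{1/4}+(Nh)^{-3/2}+\ell(h)\bigr),\qquad0<h\le1,
\end{equation}
where
\[
 \ell(h)\coloneqq\E\int_0^T\!\!\int_\R
   \Xi^2\e^{-|x|}\eta^{3/2}\ind_{\{\eta\le16\Xi^4\}}\d x\d r .
\]

\smallskip\noindent\emph{Step 3: averaging over $h$.}
If $D_r(x)\ne0$, the change of variable from $h$ to $\eta$ gives
\[
 \int_0^\infty\eta^{3/2}\ind_{\{\eta\le16\Xi^4\}}\frac{\d h}h
 =\int_0^{16\Xi^4}\eta^{1/2}\d\eta=\tfrac{128}3\,\Xi^6 .
\]
If $D_r(x)=0$, the left side vanishes. So
$\int_0^\infty\ell(h)\d h/h\le C\,\E\Xi^8\le C$. Integrating
\eqref{eq:each-h} against $\d h/h$ over $[1/N,1]$ now gives
$(\log N)\sup_{t\le T}Y(t)\le C$, which is \eqref{eq:stability}.

For two solutions of \eqref{eq:spde} itself, take $n=n'=\infty$ and let
$N\to\infty$. Then $Y=0$ on $[0,T]$. Since $T$ is arbitrary and the solutions
are jointly continuous, they are indistinguishable.
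\end{proof}

\section{Strong existence and uniqueness in law}\label{sec:existence}

Proposition~\ref{prop:stability} lets us construct the solution on the given
probability space, as a limit of solutions with Lipschitz coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only existence remains. Given $W$, let $u^n$ be the strong solution with
coefficients $(b,\sigma_n)$ provided by (S2). Fix $t\le T$, $x\in\R$ and
$0<\varepsilon\le1$. Compare $u^n_t-u^{n'}_t$ at $x$ with its average over
$[x,x+\varepsilon]$. By \eqref{eq:increments} and \eqref{eq:stability},
\[
 \E|u^n_t(x)-u^{n'}_t(x)|
 \le C_{T,x}\Bigl(\sqrt\varepsilon+\frac1{\varepsilon\log N}\Bigr),
 \qquad n,n'\ge N\ge2 .
\]
Thus $u^n_t(x)$ converges in $L^1(\Omega)$ to a limit $u_t(x)$, and $u$ is
adapted to the filtration of $W$. The constants in \eqref{eq:increments} do not
depend on $n$, so by Fatou's lemma $u_t-P_tu_0$ also satisfies
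\eqref{eq:increments}. Since $t\mapsto P_tu_0$ is continuous in $\Ctem$,
Lemma~\ref{lem:moments}(ii) lets us take $u$ with paths in $C(\R_+;\Ctem)$.
Being continuous and adapted, $u$ is predictable.

By \condH{}(ii) and \eqref{eq:sigma}, at each $(r,x)$ we have
\[
 u^n_r(x)\to u_r(x),\quad b(r,x,u^n_r(x))\to b(r,x,u_r(x)),\quad
 \sigma_n(r,x,u^n_r(x))\to\sigma(r,x,u_r(x))
\]
in probability. By Lemma~\ref{lem:moments} and linear growth, all these
variables have fourth moments bounded uniformly in $n$ and locally uniformly
in $(r,x)$. The three limits therefore hold in $L^2(\Omega)$, and also after
integration over compact sets of $x$ or of $(r,x)$. Consequently every term of
\eqref{eq:weak} for $u^n$ converges in $L^2(\Omega)$ to the corresponding term
for $u$. This proves \eqref{eq:weak} for each $t$, and then for all $t$
simultaneously by continuity. Hence $u$ is a strong solution.
\end{proof}

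Uniqueness in law also follows. The field $u$ remains a solution in any
filtration in which $W$ is a white noise, so it coincides with every solution
driven by $W$ and started from $u_0$. It is obtained from Picard iterates by
limits in probability, and the joint law of these iterates with $W$ is the same
on every probability space. The same is therefore true of the law of $(u,W)$.

\end{document}
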